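\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sets}{\mathcal{P}}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\starsuff}{\eqref{eq:cond}-sufficient}

\begin{document}

\title{Decomposing Probability Marginals\\ Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $(E,\sets)$ be a set system with requirements $\pi_P\le 1$, and let $\rho\in[0,1]^E$ satisfy $\sum_{e\in P}\rho_e\ge\pi_P$ for all $P\in\sets$. We look for a random set with marginals $\rho$ that meets each $P$ with probability at least $\pi_P$. Matuschke showed that one can be built in $\mathcal{O}(|E|^2)$ iterations whenever so-called admissible support candidates exist, and applied this to lattice polyhedra with monotone requirements.

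We weaken the hypothesis of his theorem and show that its iteration bound is asymptotically optimal, including the constant. We then treat lattice polyhedra with arbitrary supermodular requirements. If the upward variation of $\pi$ along every chain is at most $1$, the desired distribution exists and needs only $4|E|+1$ sets. The threshold $1$ is sharp. If the variation is at most an integer $k$, every requirement $p\ge0$ can be met with probability $1-(1-p/k)^k$. A construction from Reed--Muller codes shows that this is optimal for every $k$ and $p$. In particular, without a bound on the variation, lattice polyhedra admit no better guarantee than arbitrary set systems.
\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements, let $\sets\subseteq 2^E$, and let $\pi:\sets\to(-\infty,1]$. A \emph{feasible decomposition} of $\rho\in[0,1]^E$ is the distribution of a random set $S\subseteq E$ with $\prob{e\in S}=\rho_e$ for all $e\in E$ and $\prob{S\cap P\neq\emptyset}\ge\pi_P$ for all $P\in\sets$. By the union bound, it can exist only if
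\begin{equation}
\textstyle\sum_{e\in P}\rho_e\ge\pi_P\qquad\forall\,P\in\sets.\tag{$\star$}\label{eq:cond}
\end{equation}
The system $(E,\sets,\pi)$ is \emph{\starsuff} if every $\rho\in[0,1]^E$ fulfilling \eqref{eq:cond} has a feasible decomposition. We extend the decomposition theorem of~\cite{M24}, the general tool for establishing this property, and determine how far its application to lattice polyhedra can be taken.

\subsection{Motivation}

In a security game, $S$ is the set of resources inspected by a defender, and $\pi_P$ is the detection probability that deters an attack using $P$. For a {\starsuff} system, the defender can optimize over the $n$ marginals and recover a strategy afterwards. See~\cite{DAJ,M24,M25} for this and other applications.

Lattice polyhedra are a natural class in which to expect \eqref{eq:cond}-sufficiency. Hoffman and Schwartz~\cite{HS} proved that on a submodular consecutive lattice, the system formed by \eqref{eq:cond} and $\rho\ge0$ is totally dual integral for every supermodular $\pi$. The known decomposition theorem also needs $\pi$ to be monotone. This fails already if an attacker cuts a vertex set off a network and collects vertex rewards of both signs.

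\subsection{Previous Results}

Dahan, Amin, and Jaillet~\cite{DAJ} introduced the problem and solved it for paths in acyclic digraphs under a conservation law for $\pi$. Matuschke~\cite{M25} characterized the systems that are {\starsuff} for all affine requirements. He also noted that the fraction $1-1/\mathrm{e}$ of every requirement can be attained in any set system. Indeed, sampling the elements independently meets $P$ with probability at least $1-\mathrm{e}^{-\pi_P}$.

The closest work is~\cite{M24}. Its main theorem, recalled as Theorem~\ref{thm:asc} below, says that a greedy algorithm finds a feasible decomposition in at most $\binom{n+1}{2}$ iterations, provided that an \emph{admissible support candidate (ASC)} exists in each iteration. It is applied to supermodular set functions, abstract networks, and lattice polyhedra with monotone requirements. In the last case~\cite[Theorem~10]{M24}, the vector $\rho$ is first expressed through extreme points, which are then decomposed separately.

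\subsection{Contribution and Structure of this Paper}

\paragraph{A Weaker Hypothesis.}
In Section~\ref{sec:algorithm} we drop the condition that every chosen set meet all non-dominated members of $\sets$. The resulting algorithm stops after at most $\binom{n+1}{2}$ iterations on every instance. It yields a feasible decomposition if its execution has a \emph{witness} of value at most $1$, which is strictly weaker than the existence of ASCs. This step is elementary, and the main work lies in constructing the witnesses.

\paragraph{Optimality of the Iteration Bound.}
We give instances on which ASCs exist throughout and every feasible decomposition uses $(1-o(1))\binom{n+1}{2}$ sets. Hence no algorithm that adds one set per iteration can improve the bound asymptotically.

\paragraph{Lattice Polyhedra.}
Our main result, in Section~\ref{sec:lattice}, applies to every supermodular $\pi$. Let $\var(\pi)$ be the largest total increase of $\max\{\pi,0\}$ along a chain of the lattice, starting from the value $0$. If $\var(\pi)\le1$, the system is {\starsuff}, and $4n+1$ sets suffice. This includes all monotone and all unimodal requirements. If $\var(\pi)\le k$ for a positive integer $k$, each requirement $p\in[0,1]$ can be met with probability
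\[
g_k(p):=1-(1-p/k)^k .
\]

\paragraph{Matching Upper Bounds.}
In Section~\ref{sec:upper} we show that \eqref{eq:cond}-sufficiency can fail as soon as the variation exceeds $1$, and that $g_k(p)$ cannot be improved for any $k$ and $p$. So monotonicity cannot simply be deleted from~\cite[Theorem~10]{M24}. As $g_k(p)\to1-\mathrm{e}^{-p}$, independent sampling is optimal in the worst case for general lattice polyhedra. We do not determine the best guarantee for non-integer bounds $\kappa>1$ on the variation.

\subsection{Notation and Preliminaries}

We write $[m]:=\{1,\dots,m\}$, $t^+:=\max\{t,0\}$, and $x(P):=\sum_{e\in P}x_e$. The incidence vector of $P$ is $\one_P$, and a minimum over the empty set is $\infty$. The \emph{mass} of $z\in\mathbb{R}_+^{2^E}$ is $|z|:=\sum_Sz_S$, and we let $h_z(P):=\sum_{S:S\cap P\ne\emptyset}z_S$. We call $z$ a \emph{cover} for $(\pi,\rho)$ if
\[
\textstyle\sum_{S\ni e}z_S\le\rho_e\quad\forall\,e\in E\qquad\text{and}\qquad h_z(P)\ge\pi_P\quad\forall\,P\in\sets .
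\]
Covers make sense for all $\pi\in\mathbb{R}^{\sets}$ and $\rho\in\mathbb{R}_+^E$. They are turned into distributions by standard sampling and the padding step of~\cite{M25}.

\begin{lemma}\label{lem:sample}
Let $\pi\le1$, let $\rho\in[0,1]^E$, and let $z$ be a cover with $|z|\le k$ for a positive integer $k$. Then some random set with marginals $\rho$ meets every $P\in\sets$ with probability at least $g_k(\pi_P^+)$. For $k=1$, this gives a feasible decomposition with at most $|\supp z|+n+1$ sets in its support.
\end{lemma}
\begin{proof}
Add $k-|z|$ to $z_\emptyset$, and draw $k$ sets independently from $z/k$. Their union contains $e$ with probability at most $\rho_e$ and misses $P$ with probability at most $(1-\pi_P^+/k)^k$. For each $e$ in turn, move probability from sets $S\not\ni e$ to $S\cup\{e\}$ until the marginal is $\rho_e$, exhausting one set before using the next. This adds at most one set to the support per element. \qed
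\end{proof}

\section{Decomposition Algorithm}\label{sec:algorithm}

\subsection{Support Candidates}

Let $\rho\in\mathbb{R}_+^E$ fulfil \eqref{eq:cond}. For a partial solution $z$, define the residuals $\bar\rho_e:=\rho_e-\sum_{S\ni e}z_S$ and $\bar\pi_P:=\pi_P-h_z(P)$. The \emph{slack} of $P$ is
\begin{equation}\label{eq:slack}
\textstyle s(P):=\bar\rho(P)-\bar\pi_P=\rho(P)-\pi_P-\sum_Sz_S\,(|S\cap P|-1)^+ ,
\end{equation}
and $P$ is \emph{tight} if $s(P)=0$. Slacks never increase as $z$ grows. A \emph{support candidate} is a nonempty set $S\subseteq\supp\bar\rho$ that meets every tight set at most once. For such a set, let
\[
\delta(S):=\min\left\{\frac{s(P)}{|S\cap P|-1}\;:\;P\in\sets,\ |S\cap P|\ge2\right\}.
\]
Let $\gamma(S):=\max_P\bar\pi_P$ if $S$ meets every $P$ with $\bar\pi_P>0$, and $\gamma(S):=\infty$ otherwise.

\subsection{The Algorithm}

\begin{quote}
\textbf{Algorithm 1.} Start with $z=0$. While $\max_P\bar\pi_P>0$, choose a support candidate $S$ and increase $z_S$ by
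\[
\textstyle\varepsilon:=\min\{\min_{e\in S}\bar\rho_e,\ \delta(S),\ \gamma(S)\}.
\]
Return $z$.
\end{quote}

This greedy scheme goes back to~\cite{Hoang,DAJ}, and exact residuals are used in~\cite{DAJ}. The \emph{ASC algorithm} of~\cite{M24} differs in three respects. It uses $\pi_P-|z|$ in place of $\bar\pi_P$ throughout, also in the slack. It always takes $\gamma(S)=\max_P\pi_P-|z|$. Finally, $S$ must be an \emph{ASC}: a support candidate that meets every non-dominated $P$ with $\pi_P>|z|$. Here $P$ is \emph{dominated} if some $Q\in\sets$ satisfies $\pi_P<\pi_Q$ and $\pi_P\le\pi_Q-\bar\rho(Q\setminus P)$.

\begin{theorem}[{\cite[Theorem~3 and Lemmas~5--8]{M24}}]\label{thm:asc}
Let $0<\max_P\pi_P\le1$ and let $\rho\in[0,1]^E$ fulfil \eqref{eq:cond}. If an ASC exists in every iteration, the ASC algorithm stops after at most $\binom{n+1}{2}$ iterations, each of positive step length, with a cover of mass $\max_P\pi_P$.
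\end{theorem}

Consider an execution of Algorithm~1 that returns $z$. A \emph{witness} for it consists of two lists $\mathcal{B}$ and $\mathcal{V}$ of members of $\sets$ such that $h_z(B)=\pi_B$ for all $B\in\mathcal{B}$, and every chosen set meets more entries of $\mathcal{B}$ than of $\mathcal{V}$. Its \emph{value} is $\sum_{B\in\mathcal{B}}\pi_B-\sum_{V\in\mathcal{V}}\pi_V^+$.

\begin{theorem}\label{thm:generic}
Let $(E,\sets)$ be a set system, let $\pi\in\mathbb{R}^{\sets}$, and let $\rho\in\mathbb{R}_+^E$ fulfil \eqref{eq:cond}.
\begin{enumerate}
\item[(a)] A support candidate exists in every iteration of Algorithm~1. However the candidates are chosen, it returns a cover $z$ after at most $\binom{n+1}{2}$ iterations.
\item[(b)] The mass of $z$ is at most the value of any witness. In particular, for $\pi\le1$ and $\rho\in[0,1]^E$, a witness of value at most $1$ yields a feasible decomposition.
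\item[(c)] Every execution of the ASC algorithm as in Theorem~\ref{thm:asc} is an execution of Algorithm~1 with a witness of value $\max_P\pi_P$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:threshold} gives an instance with a witness of value at most $1$ on which no execution of the ASC algorithm succeeds.

\subsection{Analysis (Proof of Theorem~\ref{thm:generic})}

(a) The choice of $\varepsilon$ keeps $\bar\rho$ and $s$ nonnegative, so tight sets stay tight. If $\bar\pi_P>0$, then $\bar\rho(P)>0$, and so some singleton is a support candidate. If $\varepsilon=\min_{e\in S}\bar\rho_e$, an element leaves $\supp\bar\rho$. If $\varepsilon=\delta(S)$, two elements of $S$ lie in a common tight set for the first time. If neither holds, then $\varepsilon=\gamma(S)$ and the iteration is the last one. In that case at most $n-1$ elements have left $\supp\bar\rho$. Thus there are at most $n+\binom n2$ iterations. At the end $\bar\pi\le0\le\bar\rho$, so $z$ is a cover.

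(b) We have $|z|\le\sum_{B\in\mathcal{B}}h_z(B)-\sum_{V\in\mathcal{V}}h_z(V)$ and $h_z(V)\ge\pi_V^+$. The second claim follows from Lemma~\ref{lem:sample}.

(c) Let $M:=\max_P\pi_P$. Suppose that both algorithms have reached the same $z$, and that the ASC algorithm next adds $\varepsilon'$ to $z_S$. Its remaining steps have total mass $M-|z|$ and complete a cover. Together with $\bar\pi_P\ge\pi_P-|z|$, this gives $\max_P\bar\pi_P=M-|z|>0$.

The slacks \eqref{eq:slack} of a cover are nonnegative, so they are nonnegative after the present step too. Hence $S$ is a support candidate in our sense, and $\varepsilon'\le\varepsilon$. Conversely, our slacks are at most those of the ASC algorithm, so our $\delta(S)$ is at most its counterpart. Moreover, if $\varepsilon'=M-|z|$, then the step completes a cover, so $\gamma(S)=\varepsilon'$. Therefore $\varepsilon=\varepsilon'$.

At the end, a maximizer $P$ of $\pi$ satisfies $M\le h_z(P)\le|z|=M$. So the list $\mathcal{B}=(P)$ and the empty list $\mathcal{V}$ form a witness. \qed

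\subsection{Quadratically Many Sets Are Necessary}

\begin{theorem}\label{thm:quadratic}
For every integer $q\ge2$ there are a {\starsuff} system on $n=q^2$ elements and marginals $\rho$ such that the ASC algorithm has a successful execution, and every feasible decomposition of $\rho$ has at least $q(q-1)^3/2$ sets in its support.
\end{theorem}
\begin{proof}
Partition $E$ into $q$ \emph{groups} of size $q$. Let $\Omega$ be the family of \emph{transversals}, i.e., sets with exactly one element from each group. Order the elements as $e_1,\dots,e_n$ so that the last $q$ of them form a transversal $S^\circ$, and put $E_j:=\{e_1,\dots,e_j\}$. Let $\sets$ consist of the groups and the sets $E_j\cup\{a\}$ with $0\le j<n$ and $a\notin E_j$.

The \emph{type} of $S\in\Omega$ is the least $j$ with $e_j\in S$. Define $v(S)\in\{0,1\}^{[n]\times E}$ by setting $v(S)_{j,a}=1$ exactly if $S$ has type $j$ and contains $a$. For $z\in\mathbb{R}_+^\Omega$, the vector $v(z):=\sum_Sz_Sv(S)$ determines the mass of $z$, its marginals, and $h_z(P)$ for all $P\in\sets$.

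For $j<l\le n-q$ with $e_j,e_l$ in different groups, let $S_{jl}$ be the transversal obtained by swapping $e_j$ and $e_l$ into $S^\circ$. There are $N:=q(q-1)^3/2$ such sets. Their vectors are linearly independent, since only $v(S_{jl})$ among them has a $1$ in coordinate $(j,e_l)$. Finitely many proper subspaces cannot cover the positive orthant of $\mathbb{R}^\Omega$. So there is a distribution $\zeta$ on $\Omega$ such that $v(\zeta)$ is not a linear combination of fewer than $N$ vectors $v(S)$. Let $\rho$ be its marginals and $\pi:=h_\zeta$. All singletons belong to $\sets$, so every vector fulfilling \eqref{eq:cond} is at least $\rho$. By Lemma~\ref{lem:sample}, the system is {\starsuff}.

\emph{Size of the support.} Let $z$ be a feasible decomposition of $\rho$. It is supported on $\Omega$, because $\rho(G)=\pi_G=1$ for every group $G$. Let $m_z(j,a)$ be the probability that $S\cap E_j=\emptyset$ and $a\in S$. Suppose that $h_z(E_j)=h_\zeta(E_j)$, which is true for $j=0$. For $a\notin E_j$, the requirement of $E_j\cup\{a\}$ gives $m_z(j,a)\ge m_\zeta(j,a)$, and for $a\in E_j$ both sides vanish. Over each group, both sides sum to $1-h_\zeta(E_j)$. Hence equality holds for all $a$, and taking $a=e_{j+1}$ shows $h_z(E_{j+1})=h_\zeta(E_{j+1})$. By induction, $m_z=m_\zeta$. Since $v(z)_{j,a}=m_z(j-1,a)-m_z(j,a)$, we get $v(z)=v(\zeta)$ and thus $|\supp z|\ge N$.

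\emph{Existence of ASCs.} Along with the partial solution $z\in\mathbb{R}_+^\Omega$, we maintain $\bar\zeta\in\mathbb{R}_+^\Omega$ such that $v(z+\bar\zeta)=v(\zeta)$ and no type in $\supp z$ exceeds a type in $\supp\bar\zeta$. Initially $\bar\zeta=\zeta$. The marginals of $\bar\zeta$ are $\bar\rho$, and its mass is $1-|z|$.

If $\bar\zeta\ne0$, let $S\in\supp\bar\zeta$ have minimum type $j$. Put $u_a:=v(\bar\zeta)_{j,a}$ and $\varepsilon:=\min_{a\in S}u_a$. The vector $u-\varepsilon\one_S$ is nonnegative and has the same sum on every group, so it is a nonnegative combination of transversals. These have type $j$, because $u$ vanishes on $E_{j-1}$ and on the other elements of the group of $e_j$. After replacing the type-$j$ part of $\bar\zeta$ accordingly, we may assume $\bar\zeta_S\ge\varepsilon$.

A member $P$ that meets $S$ at least twice contains $E_j$, so it meets all sets in $\supp z$. Its slack in the ASC algorithm is therefore
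\[
\textstyle\sum_{S'}\bar\zeta_{S'}(|S'\cap P|-1)^+\ \ge\ \varepsilon\,(|S\cap P|-1).
\]
For $P=E_j\cup\{a\}$ with $a\in S\setminus\{e_j\}$ this slack equals $u_a$, and $\bar\rho_{e_j}=u_{e_j}$. Hence $S$ is a support candidate with step length exactly $\varepsilon$.

A member missed by $S$ has the form $P=E_i\cup\{a\}$ with $i<j$ and $a\notin S$. For the group $G$ of $a$,
\[
\pi_P\le|z|+\bar\rho_a=\pi_G-\bar\rho(G\setminus\{a\})<\pi_G ,
\]
so $P$ is dominated. Thus $S$ is an ASC. Moving mass $\varepsilon$ from $\bar\zeta_S$ to $z_S$ preserves the invariant. \qed
\end{proof}

\section{Lattice Polyhedra}\label{sec:lattice}

Let $(\sets,\preceq)$ be a lattice, not necessarily distributive, that is \emph{submodular} and \emph{consecutive}:
\begin{align}
\one_{P\vee Q}+\one_{P\wedge Q}&\le\one_P+\one_Q&&\text{for all }P,Q\in\sets,\tag{SM}\label{eq:SM}\\
P\cap R&\subseteq Q&&\text{for all }P\preceq Q\preceq R.\tag{CS}\label{eq:CS}
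\end{align}
Let $\pi$ be \emph{supermodular}, i.e., $\pi_{P\vee Q}+\pi_{P\wedge Q}\ge\pi_P+\pi_Q$. Its \emph{variation} is
\[
\var(\pi):=\max_{P_1\preceq\dots\preceq P_r}\ \Big(\pi_{P_1}^++\sum_{j=2}^r\big(\pi_{P_j}^+-\pi_{P_{j-1}}^+\big)^+\Big).
\]
An \emph{interval oracle} provides the least and the greatest member of $\sets$. Given $A\preceq B$ and $y\in[0,\infty]^E$, it returns a maximizer $P$ of $\pi_P-y(P)$ subject to $A\preceq P\preceq B$, together with $\pi_P$. On a distributive lattice given by its poset of join-irreducibles, this is submodular function minimization. The oracle asks for more than the one used for monotone $\pi$ in~\cite{M24}.

\begin{theorem}\label{thm:lattice}
Let $(\sets,\preceq)$ be a submodular consecutive lattice, let $\pi\in\mathbb{R}^{\sets}$ be supermodular, and let $\rho\in\mathbb{R}_+^E$ fulfil \eqref{eq:cond}. Then there is a cover $z$ with
\[
|z|\le\var(\pi)\qquad\text{and}\qquad|\supp z|\le3n .
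\]
It is integral if $\pi$ and $\rho$ are. It can be computed with a number of interval oracle calls and arithmetic operations polynomial in $n$.
\end{theorem}

With Lemma~\ref{lem:sample}, we obtain the following.

\begin{corollary}\label{cor:lattice}
Assume in addition that $\pi\le1$ and $\rho\in[0,1]^E$.
\begin{enumerate}
\item[(a)] If $\var(\pi)\le1$, then $\rho$ has a feasible decomposition with at most $4n+1$ sets.
\item[(b)] If $\var(\pi)\le k$ for a positive integer $k$, then some random set with marginals $\rho$ meets every $P\in\sets$ with probability at least $g_k(\pi_P^+)$.
\end{enumerate}
\end{corollary}

Call $\pi$ \emph{unimodal} if $\pi_Q\ge\min\{\pi_P,\pi_R\}$ for all $P\preceq Q\preceq R$. Along any chain, such a function first rises and then falls, so $\var(\pi)=\max_P\pi_P^+$ and (a) applies. This includes the monotone case. It is also immediate from the definition that
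\begin{equation}\label{eq:jordan}
\var(\pi'-\pi'')\le\max_P\pi'_P\qquad\text{if $\pi',\pi''\ge0$ are nondecreasing.}
\end{equation}
For example, take the cuts of a connected graph, ordered by inclusion of the shore $U$ that avoids a fixed root. Let the requirement of a cut be $\sum_{v\in U}\alpha_v\le1$. By \eqref{eq:jordan}, part (a) applies for rewards $\alpha_v$ of arbitrary sign.

The integral case with $\rho\equiv1$ is a statement in the spirit of Schrijver's supermodular colouring theorem~\cite{Sch}. If $\pi$ is integral and $\pi_P\le|P|$, there are $\var(\pi)$ disjoint subsets of $E$ such that each $P$ meets at least $\pi_P$ of them.

To prove Theorem~\ref{thm:lattice}, we fix a chain of tight sets, on which each element occupies an interval. We run Algorithm~1 with candidates obtained by joining such intervals end to end. Where no further joining is possible, $\pi$ must have a valley, and these valleys give a witness.

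\subsection{A Chain of Tight Sets}

Lower the entries of $\rho$ one at a time, as far as \eqref{eq:cond} and nonnegativity allow. This preserves integrality, and a cover for the new vector is a cover for the old one. Now every element of $F:=\supp\rho$ lies in a set $P$ with $\rho(P)=\pi_P$. We may assume $F\ne\emptyset$, as otherwise $z=0$ is a cover.

For a chain $T_1\prec\dots\prec T_m$, let $T_0$ and $T_{m+1}$ be the least and the greatest member of $\sets$. Put $I_i:=\{P\in\sets:T_i\preceq P\preceq T_{i+1}\}$ for $0\le i\le m$. We use the customary uncrossing argument in the following form.

\begin{lemma}\label{lem:uncross}
For every $Q\in\sets$ there are $R_i\in I_i$, $0\le i\le m$, with
\[
\sum_{i=0}^m\one_{R_i}\le\one_Q+\sum_{i=1}^m\one_{T_i}\qquad\text{and}\qquad\sum_{i=0}^m\pi_{R_i}\ge\pi_Q+\sum_{i=1}^m\pi_{T_i}.
\]
\end{lemma}
\begin{proof}
Let $Q_0:=Q$. For $i\in[m]$ let $Q_i:=Q_{i-1}\vee T_i$ and $R_{i-1}:=Q_{i-1}\wedge T_i$, and let $R_m:=Q_m$. Since $Q_i\succeq T_i$, we have $R_i\in I_i$. Sum \eqref{eq:SM} and the supermodular inequality over the pairs $Q_{i-1},T_i$. \qed
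\end{proof}

Suppose that $Q$ and all $T_i$ with $i\in[m]$ are tight for $z=0$. Multiply the first inequality by $\rho$ and compare it with the second. By \eqref{eq:cond}, all $R_i$ are tight, and the first inequality is an equality on $F$. So each element of $Q\cap F$ lies in a tight set $R_i$ that can be inserted into the chain. Starting from the empty chain, at most $n$ insertions give a chain of tight sets $T_1\prec\dots\prec T_m$ whose union contains $F$. We fix this chain.

By \eqref{eq:CS}, for each $e\in F$ the set $J_e:=\{i\in[m]:e\in T_i\}$ is a nonempty interval of integers. Again by \eqref{eq:CS},
\begin{equation}\label{eq:local}
e\in P\cap F\text{ and }P\in I_i\quad\Longrightarrow\quad J_e\cap\{i,i+1\}\ne\emptyset .
\end{equation}

\subsection{Tracks as Support Candidates}

For $i\in[m-1]$, a \emph{link at $i$} is a pair $(e,f)$ of elements of $F$ such that $\max J_e=i$, $\min J_f=i+1$, and every $P\in I_i$ contains $e$ or $f$. The links form an acyclic digraph on $F$. A \emph{track} is the vertex set of a directed path in this digraph, possibly a single element. The intervals $J_e$ of a track $S$ partition an interval $\{a,\dots,b\}$, the \emph{span} of $S$. Thus $S$ meets each of $T_a,\dots,T_b$ exactly once, and misses the other $T_i$ with $i\in[m]$.

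\begin{lemma}\label{lem:track}
Let $S$ be a track with span $\{a,\dots,b\}$, and let $P\in I_i$.
\begin{enumerate}
\item[(a)] If $a\le i<b$, then $S\cap P$ consists of a single element, or of the two elements of a link of $S$ at $i$.
\item[(b)] If $i=a-1$, only the first element of $S$ can lie in $P$. If $i=b$, only the last one can.
\item[(c)] For all other $i$, we have $S\cap P=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:local}, only elements whose interval contains $i$ or $i+1$ can lie in $P$. This gives (b) and (c). In case (a), either one interval contains both indices, and its element lies in $P$ by \eqref{eq:CS}, or the two elements concerned form a link at $i$. \qed
\end{proof}

The next lemma takes the place of the dominance relation of~\cite{M24}.

\begin{lemma}\label{lem:reduce}
Let $z\ge0$ be supported on tracks, with $\bar\rho\ge0$. If $s\ge0$ on $I_0\cup\dots\cup I_m$, then $s\ge0$ on $\sets$.
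\end{lemma}
\begin{proof}
Let $Q\in\sets$, and take $R_0,\dots,R_m$ from Lemma~\ref{lem:uncross}. For a track $S$ with span $\{a,\dots,b\}$, let $c_S$ be the number of indices $i$ with $S\cap R_i\neq\emptyset$, minus the number of $i\in[m]$ with $S\cap T_i\neq\emptyset$. By Lemma~\ref{lem:track}(c), $c_S\le(b-a+2)-(b-a+1)=1$. Since $S$ meets each of $T_1,\dots,T_m$ at most once, we also have
\[
\textstyle c_S\le\sum_{i=0}^m|S\cap R_i|-\sum_{i=1}^m|S\cap T_i|\le|S\cap Q| .
\]
So $c_S\le\min\{1,|S\cap Q|\}$, and summing over $z$ gives
\[
\textstyle h_z(Q)\ge\sum_{i=0}^mh_z(R_i)-\sum_{i=1}^mh_z(T_i).
\]
By Lemma~\ref{lem:uncross}, the same inequality holds with $\bar\rho$ or $-\pi$ in place of $h_z$. Hence it holds for their sum $s$. By \eqref{eq:slack}, $s(T_i)=0$ for all $i\in[m]$, so $s(Q)\ge0$. \qed
\end{proof}

For a link $(e,f)$ at $i$, let $\delta_{ef}:=\min\{s(P):P\in I_i,\ e,f\in P\}$. The link is \emph{open} if $\bar\rho_e$, $\bar\rho_f$, and $\delta_{ef}$ are all positive. In each iteration of Algorithm~1, we choose $S$ to be a \emph{maximal path of open links in $\supp\bar\rho$}. That is, no open link enters its first element or leaves its last element.

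\begin{lemma}\label{lem:run}
The chosen sets are support candidates, and there are at most $3n$ iterations. All steps are integral if $\pi$ and $\rho$ are. At the end, $\bar\rho=0$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$ be the minimum of $\bar\rho_e$ over the elements of $S$ and of $\delta_{ef}$ over its links. By \eqref{eq:slack} and Lemma~\ref{lem:track}, adding $\varepsilon$ to $z_S$ keeps $s$ nonnegative on all $I_i$. By Lemma~\ref{lem:reduce}, it keeps $s$ nonnegative everywhere. So $S$ is a support candidate and $\delta(S)\ge\varepsilon$. On the other hand, $\delta(S)\le\delta_{ef}$ for every link of $S$. For $i$ in the span of $S$, we have $\gamma(S)\ge\bar\pi_{T_i}=\bar\rho(T_i)\ge\varepsilon$. Hence $\varepsilon$ is the step length, which proves integrality.

For each $i\in[m-1]$, partition $(T_i\triangle T_{i+1})\cap F$ into classes. Two elements are in the same class if, for every currently tight $W\in I_i$, both or neither lie in $W\triangle T_i$. Tight sets stay tight, so the partitions only get finer. If $(e,f)$ is a link at $i$, no $W\in I_i$ avoids both elements. So $e$ and $f$ are in different classes exactly if some tight $W\in I_i$ contains both, i.e., if $\delta_{ef}=0$. Each iteration therefore removes an element from $\supp\bar\rho$ or splits a class. Every element occurs in at most two of the partitions, so there are at most $n+2n$ iterations.

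At the end, $\bar\rho(T_i)=\bar\pi_{T_i}\le0$ for all $i\in[m]$, and these sets cover $F$. \qed
\end{proof}

\subsection{Constructing the Witness}

Let $z$ be the returned cover. Since $\bar\rho=0$, a set $P$ is now tight exactly if $h_z(P)=\pi_P$. Fix $i\in[m-1]$. Call $e$ an \emph{end} if it is the last element of a chosen track and $\max J_e=i$. Call $f$ a \emph{start} if it is the first element of a chosen track and $\min J_f=i+1$. Ends lie in $T_i$ and starts lie in $T_{i+1}$. So \eqref{eq:CS} gives, for $P\preceq P'$ in $I_i$,
\begin{equation}\label{eq:updown}
\text{every end in $P'$ is in $P$, and every start in $P$ is in $P'$.}
\end{equation}
By Lemma~\ref{lem:track}, we have $h_z(P)=c+x(P)$ on $I_i$, where $c$ is a constant and $x\ge0$ is positive exactly on the ends and starts. Thus $h_z-\pi$ is nonnegative and submodular on $I_i$. It follows that the meet and join of two tight sets in $I_i$ are tight, and that for such a pair \eqref{eq:SM} holds with equality on all ends and starts.

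Choose a maximal chain of tight sets in $I_i$. It runs from $T_i$ to $T_{i+1}$.

\begin{lemma}\label{lem:valley}
If $A\prec B$ are consecutive in this chain, there is $V\in\sets$ with $A\preceq V\preceq B$ such that all ends and starts in $V$ lie in $A\cap B$.
\end{lemma}
\begin{proof}
Let $X$ be the set of ends in $A\setminus B$, and let $Y$ be the set of starts in $B\setminus A$. We claim that no $(e,f)\in X\times Y$ is a link.

Suppose that $(e,f)$ is one. Consider the first iteration whose track ends at $e$ or starts at $f$. At its beginning, $\bar\rho_e$ and $\bar\rho_f$ are positive, since each of the two elements is used then or later. The track is maximal, so the link is not open. Hence some $W\in I_i$ with $e,f\in W$ is tight, and it stays tight.

The set $W':=(W\vee A)\wedge B$ is tight, and $A\preceq W'\preceq B$. Equality in \eqref{eq:SM} gives $e\in W\vee A$, so $e\in W'$ by \eqref{eq:updown}. Also $f\in W\vee A$ by \eqref{eq:updown}, so equality in \eqref{eq:SM} gives $f\in W'$. Thus $W'$ differs from both $A$ and $B$. This contradicts the maximality of the chain and proves the claim.

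For each $(e,f)\in X\times Y$ we can therefore pick $V_{ef}\in I_i$ avoiding both elements. Let
\[
\textstyle V_e:=B\wedge\bigwedge_{f\in Y}V_{ef}\qquad\text{and}\qquad V:=A\vee\bigvee_{e\in X}V_e .
\]
Then $A\preceq V\preceq B$. The set $V_e$ avoids $e$ by \eqref{eq:SM} and avoids $Y$ by \eqref{eq:updown}. Hence $V$ avoids $Y$ by \eqref{eq:SM} and avoids $X$ by \eqref{eq:updown}. Finally, by \eqref{eq:updown}, every end in $V$ lies in $A$ and every start in $V$ lies in $B$. \qed
\end{proof}

Collect the triples $(A,V,B)$ for all consecutive pairs and all $i\in[m-1]$. Let $\mathcal{B}$ consist of $T_1$ and all the sets $B$, and let $\mathcal{V}$ consist of all the sets $V$. We check that this is a witness. All entries of $\mathcal{B}$ are tight. Let $S$ be a chosen track with span $\{a,\dots,b\}$.

First, if $S$ meets a set $V$, it meets the corresponding $B$. Indeed, by Lemma~\ref{lem:track}, either $S$ meets every member of the relevant $I_i$, or it meets $V$ in an end or a start, which lies in $B$.

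Second, $S$ meets at least one further entry of $\mathcal{B}$. If $a=1$, it meets $T_1$. If $a=i+1>1$, its first element $f$ is a start in $T_{i+1}\setminus T_i$. So $f\in B\setminus A$ for some triple in $I_i$. Then $f\notin V$ by Lemma~\ref{lem:valley}, and $S$ meets $B$ but not $V$ by Lemma~\ref{lem:track}(b).

The value of this witness is $\pi_{T_1}+\sum_{(A,V,B)}(\pi_B-\pi_V^+)$. The sets involved form a single chain that starts with $T_1$ and in which each $V$ directly precedes its $B$. So the value is at most $\var(\pi)$, and Theorem~\ref{thm:generic}(b) gives $|z|\le\var(\pi)$.

\subsection{Implementation}

To lower $\rho_e$, call the oracle on the whole lattice with $y=\rho$, except that $y_e=0$. The new value of $\rho_e$ is the positive part of the optimum. To extend the chain by a set containing $e\in F$, make the same call on each $I_i$. The optimum equals $\rho_e$ exactly if the returned set is tight and contains $e$. To test whether $(e,f)$ is a link at $i$, call the oracle on $I_i$ with $y_e=y_f=\infty$ and $y=0$ elsewhere.

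During the algorithm, let $w_{ef}$ be the mass of the tracks that use the link $(e,f)$. For $P\in I_i$, equation \eqref{eq:slack} and Lemma~\ref{lem:track} give
\[
\textstyle s(P)=\rho(P)-\pi_P-\sum_{(e,f)\text{ link at }i}w_{ef}\,(|P\cap\{e,f\}|-1).
\]
Up to a known constant, this is $y(P)-\pi_P$ for a known vector $y\ge\bar\rho$. For a link $(e,f)$ at $i$, let $\eta:=\min\{\bar\rho_e,\bar\rho_f\}$. One oracle call minimizes $s(P)+\eta\,(2-|P\cap\{e,f\}|)$ over $I_i$. Since $T_i$ is tight and contains exactly one of $e,f$, the minimum is $\min\{\eta,\delta_{ef}\}$. These numbers determine the open links and the step length. This completes the proof of Theorem~\ref{thm:lattice}. \qed

\section{Matching Upper Bounds}\label{sec:upper}

Both parts of Corollary~\ref{cor:lattice} are best possible. In this section, an \emph{instance} consists of a submodular consecutive lattice, a supermodular $\pi\le1$, and $\rho\in[0,1]^E$ fulfilling \eqref{eq:cond}.

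\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[(a)] For every $\kappa>1$ there is an instance with $\var(\pi)\le\kappa$ that has no feasible decomposition.
\item[(b)] Let $k\ge2$ be an integer, $p\in(0,1]$, and $\eta\in(0,1)$. There is an instance with $\var(\pi)\le k$ such that, for every random set $S$ with marginals $\rho$, some $P\in\sets$ satisfies
\[
\pi_P\ge p-\eta\qquad\text{and}\qquad\prob{S\cap P\ne\emptyset}\le g_k(p)+\eta .
\]
\end{enumerate}
In both cases the lattice is distributive and \eqref{eq:SM} holds with equality.
\end{theorem}

\subsection{Instances from Matroids}

Let $B_1,\dots,B_k$ be disjoint bases of a matroid of rank $d$ with rank function $\rk$. Let $B$ be their union, and let $E$ consist of $B$ and a disjoint copy of $B$. For $D\subseteq A\subseteq B$, let $P(A,D)$ consist of $A\setminus D$ and the copy of $D$. The copies serve only to make these sets distinct. Order the sets $P(A,D)$ by inclusion in both arguments. With $A_j:=A\cap B_j$, $D_j:=D\cap B_j$, and $A_{k+1}:=\emptyset$, define
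\[
\pi_{P(A,D)}:=\frac1d\Big(|A|-\sum_{j=1}^k\rk(D_j\cup A_{j+1})\Big).
\]
Let $\rho$ be $1/d$ on $B$ and $0$ on the copy.

\begin{lemma}\label{lem:matroid}
This is an instance with $\var(\pi)\le k$. The lattice is distributive and \eqref{eq:SM} holds with equality.
\end{lemma}
\begin{proof}
The lattice is a product of three-element chains, one for each $e\in B$, with the states $e\notin A$, $e\in A\setminus D$, and $e\in D$. The element $e$ is present in the second state and its copy in the third. This gives \eqref{eq:CS} and equality in \eqref{eq:SM}.

As $B_j$ and $B_{j+1}$ are disjoint, the map $(A,D)\mapsto D_j\cup A_{j+1}$ preserves meets and joins. So $\pi$ is supermodular. The sets $A_{j+1}$ and $D_j$ are independent, so each rank term is at least $|A_{j+1}|$ and at least $|D_j|$. The first bound gives $\pi_{P(A,D)}\le|A_1|/d\le1$. The second gives $\pi_{P(A,D)}\le|A\setminus D|/d$, which is \eqref{eq:cond}. Finally, $\var(\pi)\le|B|/d=k$ by \eqref{eq:jordan}. \qed
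\end{proof}

\subsection{The Threshold (Proof of Theorem~\ref{thm:upper}(a))}\label{sec:threshold}

For $k=2$, the members $P(B_1,\emptyset)$ and $P(B,B_1)$ are tight and have requirement $1$. A feasible decomposition must therefore pick exactly one element from each of $B_1$ and $B_2$. So it is a fractional matching between the two bases, and the obstruction below is akin to the failure of strong base orderability (see, e.g., \cite{BS}).

Take the matroid of affine independence on $\mathbb{F}_2^3$, so that $d=4$. Let $B_1$ be the set of vectors of weight at most $1$, and let $B_2$ be its complement. Choose one of the $14$ affine planes $Z$ uniformly at random, and let
\[
P:=P\big(B_1\cup(B_2\cap Z),\ B_1\cap Z\big).
\]
Since $\rk(Z)=3$, we have $\pi_P=(1+|B_2\cap Z|)/4$, which has expectation $3/4$. A pair $\{e_1,e_2\}$ with $e_j\in B_j$ misses $P$ exactly if $e_1\in Z$ and $e_2\notin Z$. This happens for $4$ of the $14$ planes. So every pair meets $P$ with probability $5/7<3/4$, and no feasible decomposition exists.

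Now let $0<\theta\le\min\{1,\kappa-1\}$. Add a new element $e_0$ with marginal $1-\theta$ to every member of $\sets$. Multiply the old marginals by $\theta$, and replace $\pi$ by $1-\theta+\theta\pi$. By \eqref{eq:jordan}, the new instance has variation at most $1+\theta$. A feasible decomposition for it, conditioned on $e_0\notin S$, would be a cover of mass $1$ for the old instance. By Lemma~\ref{lem:sample}, there is no such cover. \qed

\medskip
If we instead halve $\pi$ and $\rho$ in the example above, the variation is at most $1$, and Algorithm~1 has an execution with a witness of value at most $1$. A successful execution of the ASC algorithm would give a cover of mass $1/2$, and doubling it would give a cover of mass $1$ for the original example. So the hypothesis of Theorem~\ref{thm:generic}(b) is strictly weaker than that of Theorem~\ref{thm:asc}.

\subsection{Reed--Muller Matroids (Proof of Theorem~\ref{thm:upper}(b))}

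Let $X:=\mathbb{F}_2^m$ for a large $m$. Let $\mathcal{R}_r$ be the space of functions $X\to\mathbb{F}_2$ given by polynomials of degree at most $r$, with $\mathcal{R}_r=\{0\}$ for $r<0$. The dimensions of consecutive spaces differ by at most $\beta:=\binom{m}{\lfloor m/2\rfloor}=o(2^m)$. Choose $r$ maximal with $d:=\dim\mathcal{R}_r\le2^m/k$. Then $d>2^m/k-\beta$, so $\beta/d\to0$ as $m\to\infty$.

For $Z\subseteq X$, let $\rk(Z)$ be the dimension of the space of restrictions of $\mathcal{R}_r$ to $Z$. This is the rank function of the matroid of a Reed--Muller code, and $\rk(X)=d$. Separations of small order in these matroids are studied in connection with trellis complexity~\cite{KT}. The dimension count below is of the kind familiar from Smolensky's work~\cite{Smo}.

\begin{lemma}\label{lem:RM}
The matroid has $k$ disjoint bases. If $\one_Z\in\mathcal{R}_t$, then $\rk(Z)\le|Z\cap C|+t\beta$ for every basis $C$.
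\end{lemma}
\begin{proof}
Every translate of a basis is a basis. Averaging over translates shows that $\rk(Z)\ge d|Z|/2^m$ for all $Z\subseteq X$. Hence $k(d-\rk(Z))\le|X\setminus Z|$ for all $Z$. By Edmonds' base packing theorem~\cite{Edm}, this condition is equivalent to the existence of $k$ disjoint bases.

The functions in $\mathcal{R}_r$ that vanish on $Z$ form a space of dimension $d-\rk(Z)$, and likewise for $X\setminus Z$. If $\one_Z\in\mathcal{R}_t$, the identity $f=f\cdot\one_{X\setminus Z}+f\cdot\one_Z$ shows that the sum of these two spaces contains $\mathcal{R}_{r-t}$. Therefore
\[
2d-\rk(Z)-\rk(X\setminus Z)\ge d-t\beta .
\]
It remains to use $\rk(X\setminus Z)\ge|C\setminus Z|=d-|Z\cap C|$. \qed
\end{proof}

Choose integers $N$, $t$, and $m$, in this order, large enough that
\[
(1-p/k)^N\le\frac\eta4,\quad N^22^{-t}\le\frac\eta4,\quad2^{-t}\le\frac{\eta^3}{32},\quad\frac1d\le\frac{\eta^3}{32},\quad\frac{kt\beta}{d}\le\frac\eta2 .
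\]
Take the instance of Lemma~\ref{lem:matroid} for $k$ disjoint bases of this matroid. We define a random member $P$ that usually has a large requirement but is hard to meet.

Let $L:X\to\mathbb{F}_2^t$ be a uniformly random linear map. Give each point of $\mathbb{F}_2^t$ an independent random label, which is $0$ with probability $1-p$ and is $j$ with probability $p/k$ for each $j\in[k]$. Let $\ell(e)$ be the label of $L(e)$, and let $Z_j:=\{e\in X:\ell(e)>j\}$. Define $P:=P(A,D)$ by
\[
A_j:=B_j\cap Z_{j-1}\qquad\text{and}\qquad D_j:=B_j\cap Z_j .
\]
An element $e\in B_j$ lies in $P$ exactly if $\ell(e)=j$.

\emph{The requirement of $P$.} The function $\one_{Z_j}$ depends on only $t$ linear forms, so it lies in $\mathcal{R}_t$. For $j<k$, Lemma~\ref{lem:RM} with $C=B_{j+1}$ gives
\[
\rk(D_j\cup A_{j+1})\le\rk(Z_j)\le|A_{j+1}|+t\beta .
\]
The term for $j=k$ vanishes, because $Z_k=\emptyset$. Hence $\pi_P\ge|A_1|/d-\eta/2$. Two distinct points have the same image under $L$ with probability $2^{-t}$, and otherwise their labels are independent. So $|A_1|/d$ has expectation $p$ and variance at most $1/d+2^{-t}\le\eta^3/16$. By Chebyshev's inequality,
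\begin{equation}\label{eq:good}
\prob{\pi_P\ge p-\eta}\ge1-\eta/4 .
\end{equation}

\emph{The probability of meeting $P$.} For every fixed $S\subseteq B$,
\begin{equation}\label{eq:hit}
\prob{S\cap P\ne\emptyset}\le1-(1-p/k)^{|S|}+\eta/4 .
\end{equation}
Indeed, if $|S|>N$, the right-hand side is at least $1$. If $|S|\le N$, then $L$ is injective on $S$ except with probability at most $N^22^{-t}$. Given any such $L$, the elements of $S$ lie in $P$ independently, each with probability $p/k$.

Now let $z$ be the distribution of a random set $S$ with marginals $\rho$, independent of $P$. Then $S\subseteq B$, and the expected size of $S$ is $k$. By \eqref{eq:hit} and Jensen's inequality, the expectation of $h_z(P)$ is at most $g_k(p)+\eta/4$. By \eqref{eq:good}, some outcome $P$ has $\pi_P\ge p-\eta$ and
\[
h_z(P)\le\frac{g_k(p)+\eta/4}{1-\eta/4}\le g_k(p)+\eta .
\]
This completes the proof of Theorem~\ref{thm:upper}. \qed

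\end{document}
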